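\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A threshold for finite symmetry of simply connected 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raymond and Schultz asked in what sense a randomly chosen manifold has little symmetry. For simply connected spin $6$-manifolds with torsion-free homology, we show that the answer changes when $b_3$ is of order $b_2^2$. If $b_3\leq(\frac16-\varepsilon)b_2^2$, then the proportion of manifolds with a non-trivial orientation-preserving periodic homeomorphism tends to zero as $b_2$ grows. If $b_3\geq\frac12b_2^2+12b_2$, then every manifold has a smooth orientation-preserving involution. For a general cup product form and large $b_3$, the largest prime period of a homeomorphism is $(6+O(1/b_2))\,b_3/b_2^2$.
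\end{abstract}

\section{Introduction}\label{s:introduction}

Let $M$ be a closed oriented manifold. We call $M$ \emph{symmetric} if it has an orientation-preserving homeomorphism of finite order other than the identity. Raymond and Schultz \cite[p.~260]{BH78} asked for a precise version of the expectation that a manifold chosen at random has very little symmetry, and they singled out the simply connected case. See \cite{Pup07} and \cite[\S8]{Mun23} for surveys.

To choose a manifold at random one needs a classification. The setting used by Puppe \cite{Pup95,Pup07} is the class $\mathcal N$ of closed, smooth, oriented, simply connected spin $6$-manifolds with torsion-free homology. Let $\Lambda_m$ be the group of pairs $v=(\mu,P)$, where $\mu$ is a symmetric trilinear form and $P$ is a linear form on $\ZZ^m$, such that for all $x,y\in\ZZ^m$
\begin{equation}\label{eq:wall}
\mu(x,x,y)\equiv\mu(x,y,y)\pmod 2,\qquad P(x)\equiv4\mu(x,x,x)\pmod{24}.
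\end{equation}
By a theorem of Wall \cite{Wal66}, for $v\in\Lambda_m$ and $r\geq0$ there is a manifold $M(v,r)\in\mathcal N$ with $H^2=\ZZ^m$, cup product form $\mu$, first Pontryagin class $P$ and $b_3=2r$. It is unique up to orientation-preserving diffeomorphism, and every member of $\mathcal N$ arises in this way. Increasing $r$ by one amounts to taking the connected sum with $S^3\times S^3$.

Let $e_1,\ldots,e_m$ be the standard basis and $x_1,\ldots,x_m$ the dual basis. We write $\mu_{abc}=\mu(e_a,e_b,e_c)$. The \emph{upper} and \emph{lower density} $\overline d(A)$, $\underline d(A)$ of $A\subseteq\Lambda_m$ are the upper and lower limits, as $B\to\infty$, of the proportion of elements of $A$ among those $v\in\Lambda_m$ with all $|\mu_{abc}|,|P(e_a)|\leq B$. Let
\[
\mathcal S_{m,r}=\{v\in\Lambda_m\mid M(v,r)\text{ is symmetric}\}.
\]

For $r=0$ and a fixed prime $p$, Puppe proved that the density of manifolds with a non-trivial orientation-preserving action of $\ZZ/p$ tends to zero as $m\to\infty$ (see \cite{Pup95} and \cite[Thm.~3]{Pup07}). For arbitrary $r$ he excluded, for most manifolds, the actions that are trivial on cohomology \cite[Thm.~6]{Pup07}. According to \cite[Rmk.~5]{Pup07}, an unpublished preprint of Olbermann removes this restriction on the action when $b_3=o(b_2^{3/2})$. Our main result shows that the correct exponent is $2$, and that beyond this range the expectation of Raymond and Schultz fails for every manifold.

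\begin{theorem}\label{t:threshold}
Let $m\geq1$ and $r\geq0$ be integers and let $\kappa=\binom m3-(m+4)(2m+2+2r)$.
\begin{itemize}
\item[(i)] If $\kappa\geq2$, then
$2^{-\binom{m+2}3-m}\leq\underline d(\mathcal S_{m,r})\leq\overline d(\mathcal S_{m,r})\leq2^{1-\kappa}$.
\item[(ii)] If $2r\geq\frac12m^2+12m$, then $M(v,r)$ has a non-trivial smooth orientation-preserving involution for every $v\in\Lambda_m$.
\end{itemize}
\end{theorem}

Thus for $b_3\leq(\frac16-\varepsilon)m^2$ the symmetric manifolds have upper density at most $2^{-\varepsilon m^3+O(m^2)}$. For $b_3=o(m^2)$ both densities are $2^{-(1/6+o(1))m^3}$. Theorem~\ref{t:threshold} determines the order of the threshold but leaves its constant between $\frac16$ and $\frac12$. It says nothing about orientation-reversing involutions, which can exist on manifolds that are not symmetric in our sense \cite{Olb12}.

For actions of large prime order we do find the constant. Let $\pi(v,r)$ be the supremum of the primes that occur as orders of homeomorphisms of $M(v,r)$, and set
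\[
s_m=\Big\lceil\tbinom{m+2}3\big/(2m-1)\Big\rceil,\qquad N_m=\Big\lceil\tbinom m3\big/(m+3)\Big\rceil.
\]

\begin{theorem}\label{t:largest_prime}
Let $m\geq19$. For all $v=(\mu,P)\in\Lambda_m$ with $\mu$ outside a proper Zariski closed set,
\[
\frac1{s_m+5m}\leq\liminf_{r\to\infty}\frac{\pi(v,r)}r\leq\limsup_{r\to\infty}\frac{\pi(v,r)}r\leq\frac2{N_m-2m-2}.
\]
Both bounds are equal to $(12+O(1/m))/m^2$.
\end{theorem}

These theorems follow from a comparison between actions of $\ZZ/p$ and additive decompositions of $\mu$ modulo $p$. Let $\Bbbk$ be a field. For linear forms $\lambda,\ell$ and a symmetric bilinear form $q$ on $\Bbbk^m$ we write $\lambda^2=\lambda\otimes\lambda$, $\lambda^3=\lambda\otimes\lambda\otimes\lambda$ and
\[
(\ell q)(x,y,z)=\ell(x)q(y,z)+\ell(y)q(x,z)+\ell(z)q(x,y).
\]
We call $\ell\lambda^2$ a \emph{tangent form} and $\sum_ac_ax_a^3$ a \emph{diagonal form}. A \emph{block of size $n+1$} is a form $c\lambda^3+\ell\lambda^2+\lambda q$, where $c\in\Bbbk$ and $\ell,q$ are pulled back along one linear map $\Bbbk^m\to\Bbbk^n$. The \emph{width} $w(\mu)$ is the least total size of a family of blocks with sum $\mu$. In Section~\ref{s:necessary} we prove the following necessary condition.

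\begin{theorem}\label{t:necessary}
Let $p$ be a prime and $v=(\mu,P)\in\Lambda_m$. If $M(v,r)$ has an orientation-preserving homeomorphism of order $p$ acting trivially on $H^2$, then
\[
w(\mu\bmod p)\leq2m+2+\frac{2r}{p-1}.
\]
\end{theorem}

The underlying idea is due to Puppe, who viewed the cohomology ring of $M$ as a degeneration of that of the fixed set and applied the theory of algebras with small tangent space \cite{Pup95}. We use a dimension count instead, as Iarrobino did for non-smoothable schemes \cite{Iar72}. This allows the fixed set to have much more even cohomology than $M$.

In Section~\ref{s:sufficient} we prove a converse. It rests on an equivariant form of Wall's construction of $6$-manifolds by surgery on links of $3$-spheres \cite{Wal66}.

\begin{theorem}\label{t:sufficient}
Let $p$ be a prime, $m\geq1$ and $v=(\mu,P)\in\Lambda_m$. Suppose that $\mu\bmod p$ is the sum of a diagonal form and $s$ tangent forms. If $r\geq(p-1)(s+5m)$, then $M(v,r)$ has an orientation-preserving diffeomorphism of order $p$ acting trivially on $H^2$.
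\end{theorem}

Theorems~\ref{t:threshold} and~\ref{t:largest_prime} are deduced in Section~\ref{s:applications}.

Throughout, $G=\ZZ/p$ and $g$ is a generator, acting on complex vector spaces by $\zeta=e^{2\pi i/p}$. Cohomology means \v Cech cohomology, with integer coefficients unless others are shown. We write $H^*_G$ for Borel cohomology and $t\in H^2(BG)$ for the first Chern class of the representation $\CC$. We refer to \cite{AP93} and \cite[Ch.~VII]{Bre72} for the standard properties of $H^*_G$.

\section{A necessary condition for an action of prime order}\label{s:necessary}

\subsection{Results on trilinear forms}

In this subsection we compare tangent forms with blocks and show that forms of small width are rare. We call the numbers $\mu_{abc}$ with $a<b<c$ the \emph{square-free coefficients} of $\mu$. There are $\nu=\binom m3$ of them.

\begin{lemma}\label{l:tangent_forms}
Let $\mu$ be a symmetric trilinear form on $\Bbbk^m$.
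\begin{itemize}
\item[(i)] The form $\mu$ is the sum of a diagonal form and at most $m^2/4+m$ tangent forms.
\item[(ii)] If $\operatorname{char}\Bbbk\neq2,3$, then $\mu$ is a sum of at most $w(\mu)$ tangent forms.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Split $\{1,\ldots,m\}$ into two nearly equal parts. At most $m^2/4$ pairs lie within one part, and every triple contains such a pair. The form $\ell(x_a+x_b)^2$ has coefficient $\ell(e_c)$ at a triple $\{a,b,c\}$, and its other square-free coefficients vanish. Hence one tangent form for each of these pairs suffices to match all square-free coefficients of $\mu$. The form $\ell x_a^2$ has coefficient $\ell(e_b)$ at $(a,a,b)$ for $b\neq a$, and no other off-diagonal coefficients. So $m$ further tangent forms match the remaining off-diagonal coefficients.

(ii) In a block of size $n+1$ we can diagonalize $q=\sum_{j=1}^nd_ju_j^2$. The block is then equal to $(\ell+\frac c3\lambda)\lambda^2+\sum_j(d_j\lambda)u_j^2$.
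\end{proof}

Let $Y_{N,p}\subseteq\FF_p^\nu$ be the set of vectors of square-free coefficients of the forms on $\FF_p^m$ of width at most $N$.

\begin{lemma}\label{l:parameters}
Let $N\geq1$ be an integer.
\begin{itemize}
\item[(i)] For every prime $p$ we have $\#Y_{N,p}\leq p^{(m+4)N}$.
\item[(ii)] There is a closed subset $Z_N\subseteq\mathbb A^\nu_\QQ$ of dimension at most $(m+3)N$ such that every integer polynomial vanishing on $Z_N$ vanishes on $Y_{N,p}$ for every $p$.
\end{itemize}
\end{lemma}
\begin{proof}
Over any field, a symmetric bilinear form is an orthogonal sum of forms of dimension at most $2$. Thus in a block of size $n+1$ we may assume that the bilinear form on $\Bbbk^n$ has a tridiagonal matrix. The block is then described by $m(n+1)$ parameters for $\lambda$ and the map $\Bbbk^m\to\Bbbk^n$, and by at most $1+n+2n$ parameters for $c,\ell,q$. Its coefficients are integer polynomials in these at most $(m+3)(n+1)$ parameters.

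After adding zero blocks we may assume that the total size is $N$. There are $2^{N-1}$ sequences of sizes with sum $N$. We obtain $2^{N-1}$ polynomial maps $\psi\colon\mathbb A^{(m+3)N}\to\mathbb A^\nu$ over $\ZZ$ whose images on $\FF_p$-points cover $Y_{N,p}$. This gives (i). For (ii) let $Z_N$ be the closure of the union of their images over $\QQ$. If $f$ vanishes on $Z_N$, then each $f\circ\psi$ is the zero polynomial.
\end{proof}

To treat all primes at once we use Ekedahl's sieve \cite{Eke91}, in the form of \cite[Lem.~5.1]{Poo03}. It states that if $f_1,f_2\in\ZZ[y_1,\ldots,y_\nu]$ are coprime over $\QQ$, then the upper density of
\[
\{y\in\ZZ^\nu\mid\text{some prime }p\geq T\text{ divides both }f_1(y)\text{ and }f_2(y)\}
\]
tends to zero as $T\to\infty$.

\begin{lemma}\label{l:density}
Let $N\geq1$ and assume that $\kappa=\nu-(m+4)N\geq2$. The set of $(\mu,P)\in\Lambda_m$ such that $w(\mu\bmod p)\leq N$ for some prime $p$ has upper density at most $2^{1-\kappa}$.
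\end{lemma}
\begin{proof}
The congruences \eqref{eq:wall} do not involve the square-free coefficients. So it suffices to bound the upper density of those $y\in\ZZ^\nu$ that reduce into $Y_{N,p}$ for some $p$. By Lemma~\ref{l:parameters}(i), the primes $p<T$ contribute at most
\[
\sum_pp^{-\kappa}\leq2^{2-\kappa}\sum_pp^{-2}<2^{1-\kappa}.
\]
Since $Z_N$ has codimension at least $2$, its ideal contains two coprime integer polynomials. By Lemma~\ref{l:parameters}(ii) and the sieve, the contribution of the primes $p\geq T$ tends to zero as $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t:necessary}}

Let $G$ act on $M=M(v,r)$ as in the theorem. By Poincar\'e duality it acts trivially on all even cohomology. Let $F$ be the fixed set, which may be empty, and let $U=M\setminus F$. Then $U$ is non-empty, $U/G$ is an oriented $6$-manifold, and with any constant coefficients
\begin{equation}\label{eq:free_part}
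H^n_G(M,F)\cong H^n_c(U/G).
\end{equation}
The cellular cochain complex of the infinite lens space $BG$ is the direct sum of $\ZZ$ in degree $0$ and the complexes $\ZZ\xrightarrow{p}\ZZ$ in degrees $2j-1,2j$ for $j\geq1$. Therefore
\begin{equation}\label{eq:kunneth}
H^n_G(F)=H^n(F\times BG)\cong H^n(F)\oplus\bigoplus_{j\geq1}H^{n-2j}(F;\FF_p).
\end{equation}
The next lemma is a Smith-type inequality.

\begin{lemma}\label{l:smith}
We have $\dim H^0(F;\FF_p)+\dim H^2(F;\FF_p)\leq2m+2+2r/(p-1)$.
\end{lemma}
\begin{proof}
By \eqref{eq:free_part} we have $H^8_G(M)\cong H^8_G(F)$. In view of \eqref{eq:kunneth}, it suffices to bound the order of $H^8_G(M)$. By the Serre spectral sequence this order is at most the product of the orders of the groups $H^{8-i}(G;H^i(M))$. The even values of $i$ contribute $p^{2m+2}$.

The only other term is $H^5(G;H^3(M))=K/(g-1)H^3(M)$, where $K$ is the kernel of $1+g+\cdots+g^{p-1}$ on $H^3(M)$. The module $K$ is torsion-free over $\ZZ[\zeta]$, of some rank $k\leq2r/(p-1)$. The term in question is a quotient of $K/(\zeta-1)K$, which has order $p^k$.
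\end{proof}

\begin{lemma}\label{l:functional}
There is a linear functional $\theta$ on $H^6_G(F;\FF_p)$ such that for every $\alpha\in H^6_G(M;\FF_p)$ the image of $\alpha$ in $H^6(M;\FF_p)=\FF_p$ equals $\theta(\alpha|_F)$. Moreover, $H^6(F;\FF_p)=0$.
\end{lemma}
\begin{proof}
If $\alpha|_F=0$, then $\alpha$ comes from $H^6_c(U/G;\FF_p)$ by \eqref{eq:free_part}. This group is generated by the orientation classes of small discs. The preimage of such a disc consists of $p$ discs with the orientation of $M$. Hence $\alpha$ maps to zero in $H^6(M;\FF_p)$. So $\theta$ is well defined on the image of the restriction map, and we extend it linearly. The last statement holds because $H^6_c(U;\FF_p)\to H^6(M;\FF_p)$ is onto and $H^7_c(U;\FF_p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:necessary}]
Since $H^1(M)=0$ and $H^3(G;\ZZ)=0$, the map $H^2_G(M)\to H^2(M)=\ZZ^m$ is onto. Choose an additive section $x\mapsto\tilde x$. By Lemma~\ref{l:smith}, the set $F$ has finitely many components $F_i$. By \eqref{eq:kunneth} with $n=2$, the restriction of $\tilde x$ to $F_i$, reduced modulo $p$, has the form $\lambda_i(x)t+\rho_i(x)$ for linear maps
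\[
\lambda_i\colon\FF_p^m\to\FF_p,\qquad\rho_i\colon\FF_p^m\to H^2(F_i;\FF_p).
\]
Let $\theta_i$ be the restriction of $\theta$ to $H^6_G(F_i;\FF_p)$ and put
\[
c_i=\theta_i(t^3),\qquad\ell_i(x)=\theta_i(t^2\rho_i(x)),\qquad q_i(x,y)=\theta_i(t\rho_i(x)\rho_i(y)).
\]
Apply Lemma~\ref{l:functional} to $\tilde x\tilde y\tilde z$. The products $\rho_i(x)\rho_i(y)\rho_i(z)$ vanish, so we get
\[
\mu\equiv\sum_i\big(c_i\lambda_i^3+\ell_i\lambda_i^2+\lambda_iq_i\big)\pmod p.
\]
The $i$-th summand is a block of size $1+\dim H^2(F_i;\FF_p)$. Lemma~\ref{l:smith} bounds the total size.
\end{proof}

\section{A sufficient condition for an action of prime order}\label{s:sufficient}

We call a smooth orientation-preserving action of $G$ on $W\in\mathcal N$ \emph{admissible} if it is trivial on $H^2(W)$, it has a fixed point, and the tangent representation at every fixed point is isomorphic over $\RR$ to $\RR^2\oplus\CC^2$. Here $G$ acts trivially on $\RR^2$. This representation has an orientation-reversing automorphism. Hence the oriented connected sum of two admissible manifolds can be formed at fixed points, and it is admissible.

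A \emph{marking} of $W$ is a homomorphism $\varphi\colon\ZZ^m\to H^2(W)$. Pulling back the cup product form and $p_1$ gives an element $[W,\varphi]\in\Lambda_m$. This element is additive under connected sum. For a cubic form $f\in\ZZ[x_1,\ldots,x_m]$, let $\langle f\rangle$ be the pair $(\mu,0)$ with $\mu(x,x,x)=6f(x)$.

\begin{example}\label{e:blocks}
The following manifolds are admissible.
\begin{itemize}
\item[(a)] $S^2\times S^4$, with $S^4\subseteq\CC^2\oplus\RR$. Every marking gives $0\in\Lambda_m$.
\item[(b)] $S^3\times S^3$, with both spheres in $\CC\oplus\RR^2$.
\item[(c)] $\CP^3$, with $g=\operatorname{diag}(1,1,\zeta,\zeta)$. The marking given by a linear form $\lambda$ yields $(\lambda^3,4\lambda)$.
\item[(d)] $S^2\times S^2\times S^2$, with $g$ rotating two of the factors by $2\pi/p$. The marking given by linear forms $\lambda_1,\lambda_2,\lambda_3$ yields $\langle\lambda_1\lambda_2\lambda_3\rangle$.
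\end{itemize}
In particular, $\langle f\rangle\in\Lambda_m$ for every $f$.
\end{example}

\subsection{Surgery on 2-spheres}

The aim of this subsection is to remove unwanted classes from $H_2$ while keeping the action, at a known cost in $b_3$. We first record the effect of surgery when there is no action.

\begin{lemma}\label{l:surgery}
Let $W\in\mathcal N$ and let $\varphi$ be a marking whose dual $\psi\colon H_2(W)\to\ZZ^m$ is onto. Let $W'$ be obtained by surgery on $j$ disjoint $2$-spheres whose classes generate $\ker\psi$. Then $W'\in\mathcal N$, the map $\psi$ identifies $H_2(W')$ with $\ZZ^m$, and
\[
W'\cong M\big([W,\varphi],\ b_3(W)/2+j-\operatorname{rank}\ker\psi\big).
\]
\end{lemma}
\begin{proof}
The spheres have trivial normal bundles because $W$ is spin. The trace $B$ of the surgery is obtained from $W$ by attaching $3$-handles, and from $W'$ by attaching $4$-handles. So $W'$ is simply connected and $H_2(W')\cong H_2(B)=\ZZ^m$. By duality, $W'$ has torsion-free homology.

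The restriction $H^2(B;\FF_2)\to H^2(W;\FF_2)$ is injective, so $B$ and $W'$ are spin. The restriction $H^2(B)\to H^2(W)$ is $\varphi$. Since the numbers $xyz$ and $p_1x$ are bordism invariants, $W'$ has invariants $[W,\varphi]$. Finally, each surgery lowers the Euler characteristic by $2$, and this determines $b_3(W')$.
\end{proof}

\begin{lemma}\label{l:gluing}
Let $m\geq0$, let $W$ be admissible with $b_2(W)=m+k$ and $b_3(W)=2r_0$, and let $\varphi$ be a split injective marking. If
\[
v\equiv[W,\varphi]\pmod{p\Lambda_m}\qquad\text{and}\qquad r\geq r_0+(p-1)k,
\]
then $M(v,r)$ has an admissible action. If $r=r_0+(p-1)k$, this action can be chosen to agree with that on $W$ near the fixed set.
\end{lemma}
\begin{proof}
Write $v=[W,\varphi]+pv'$. Let $W_1$ be the connected sum of $W$ with $p$ copies of $M(v',0)$, attached along a free orbit and permuted by $G$. Mark each copy by the identity. The resulting marking of $W_1$ has invariants $v$, and its dual $\psi\colon H_2(W_1)\to\ZZ^m$ is $G$-invariant.

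Let $y_1,\ldots,y_m$ be a basis of the second homology of one copy. Choose $z_a\in H_2(W)$ with $\psi(z_a)=\psi(y_a)$. Consider the $m$ classes $y_a-z_a$ together with a basis of $H_2(W)\cap\ker\psi$. The translates of these $m+k$ classes generate $\ker\psi$, which has rank $pm+k$.

The fixed set $F$ has dimension $2$. By the Hurewicz theorem and general position, the $m+k$ classes are represented by $2$-spheres in $W_1\setminus F$ whose images in $(W_1\setminus F)/G$ are embedded and disjoint. We perform equivariant surgery on the $p(m+k)$ translates of these spheres. By Lemma~\ref{l:surgery} the result is $M(v,r_0+(p-1)k)$. The action on its second homology is trivial because $\psi$ is invariant. Larger values of $r$ are reached by connected sums with Example~\ref{e:blocks}(b).
\end{proof}

\subsection{Surgery on invariant 3-spheres}

We now construct an action with one fixed sphere for each of a given list of tangent forms. Each of these spheres costs $2(p-1)$ in $b_3$, which is the rate allowed by Lemma~\ref{l:smith}.

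\begin{proposition}\label{p:link}
Let $s\geq1$ and let $\lambda_1,\ell_1,\ldots,\lambda_s,\ell_s$ be linear forms on $\FF_p^m$ such that
\begin{equation}\label{eq:balanced}
\sum_{i=1}^s\big(\lambda_i(e_a)\ell_i(e_b)+\lambda_i(e_b)\ell_i(e_a)\big)=0\qquad\text{for all }a\neq b.\tag{$\star$}
\end{equation}
Then there is $v'=(\mu',P')\in\Lambda_m$ such that $M(v',(p-1)s)$ has an admissible action and $\mu'-\sum_i\ell_i\lambda_i^2$ is diagonal modulo $p$.
\end{proposition}
\begin{proof}
\emph{Step 1: the ambient manifold.}
The equivariant connected sum of $s$ copies of $S^2\times S^4$ has fixed set $F=F_0\sqcup\cdots\sqcup F_s$, where each $F_i$ is a $2$-sphere with normal bundle $F_i\times\CC^2$. Lemma~\ref{l:gluing} with $m=0$ gives a $2$-connected admissible manifold $N$ with $b_3(N)=2(p-1)s$ and the same action near $F$.

Write $H_3(N;\QQ)\cong\QQ^\alpha\oplus\QQ(\zeta)^\beta$ as a $G$-module. Then $\alpha+(p-1)\beta=2(p-1)s$, and the Lefschetz formula gives $2s+2=2-(\alpha-\beta)$. Hence $\alpha=0$, that is,
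\begin{equation}\label{eq:no_invariants}
H_3(N)^G=0.
\end{equation}
Orient $F_i$ using the complex orientation of its normal bundle, and let $\omega_i\in H^2(F_i)$ be the orientation class. Then $H^2_G(F_i)=\FF_pt\oplus\ZZ\omega_i$. We call the coefficient of $t$ the \emph{weight} of a class at $F_i$.

\emph{Step 2: homology classes.}
Let $X=(N\setminus F)/G$ and consider the coboundary map
\[
\delta\colon H^2_G(F)\to H^3_G(N,F)\cong H^3_c(X)\cong H_3(X).
\]
Let $L=S^3/G$, where $S^3\subseteq\CC^2$. A small normal sphere of $F_0$ gives an embedding $j\colon L\to X$ with trivial normal bundle. It induces an isomorphism on $\pi_1$. Poincar\'e duality in the boundary $F_0\times L$ of a neighbourhood of $F_0$ shows that $j_*[L]=\pm\delta\omega_0$.

Since $F$ has codimension $4$, the universal cover $N\setminus F$ of $X$ is $2$-connected. Thus we have Hopf's exact sequence
\[
\pi_3(X)=H_3(N\setminus F)\to H_3(X)\to H_3(G),
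\]
in which $j_*[L]$ maps to a generator of $H_3(G)$. For each $a$ choose $u_a\in H^2_G(F)$ whose restriction to $F_i$ reduces to $\lambda_i(e_a)t+\ell_i(e_a)\omega_i$ for $i\geq1$, and whose restriction to $F_0$ is a multiple of $\omega_0$. By adjusting this multiple we arrange that $\delta u_a-j_*[L]$ is the image of some $\sigma_a\in H_3(N\setminus F)$.

\emph{Step 3: the link.}
We construct disjoint invariant spheres $\Sigma_1,\ldots,\Sigma_m\subseteq N\setminus F$ such that $\Sigma_a/G$ is a copy of $L$ representing $\delta u_a$. By \eqref{eq:no_invariants}, such spheres are null-homologous in $N$.

Suppose that the $\Sigma_b$ with $b<a$ have been constructed, and let $V$ be their complement in $N\setminus F$. Then $V$ is simply connected, so $\pi_3(V)\to H_3(V)$ is onto. The map $H_3(V)\to H_3(N\setminus F)$ is also onto, because all intersection numbers with the $\Sigma_b$ vanish. Choose the normal sphere defining $j$ so small that the disc it bounds misses the $\Sigma_b$. Modify $j$ on a $3$-cell by an element of $\pi_3(V)$ lifting $\sigma_a$. We obtain a map $j_a\colon L\to V/G$ that represents $\delta u_a$ in $X$.

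A map from a closed connected $3$-manifold to a connected $6$-manifold that is onto on $\pi_1$ is homotopic to an embedding (this is the Whitney trick, see also \cite{Hae61}). We apply this to $j_a$ in $V/G$ and let $\Sigma_a$ be the preimage of the embedded lens space. On the $2$-skeleton of $L$ the embedding is homotopic to $j$. So its normal bundle has $w_1=w_2=0$, and a bundle of rank $3$ over $L$ with this property is trivial. Hence $\Sigma_a$ has an invariant neighbourhood $S^3\times D^3$ on which $G$ acts only on the first factor.

\emph{Step 4: equivariant classes.}
The Thom class of $\Sigma_a$ in $H^3_G(N,N\setminus\Sigma_a)$ maps to $\delta u_a\in H^3_G(N,F)$, and hence to zero in $H^3_G(N)$. It is therefore the coboundary of some $\xi_a\in H^2_G(N\setminus\Sigma_a)$. By naturality $\delta(\xi_a|_F)=\delta u_a$. After subtracting a class from $H^2_G(N)$ we may assume that $\xi_a|_F=u_a$. The class $\xi_a$ takes the value $\pm1$ on the meridian $2$-sphere of $\Sigma_a$, and $0$ on the other meridians. We claim that
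\begin{equation}\label{eq:triangular}
\xi_b|_{\Sigma_a}=0\in H^2_G(\Sigma_a)=H^2(L)\qquad\text{for }b<a.
\end{equation}
Indeed, this restriction is detected on the $2$-skeleton of $L$, so by Step~3 it equals $j^*\xi_b$. The class $\xi_b$ is defined on the normal disc used in Step~3, so $j^*\xi_b$ is given by the weight of $\xi_b$ at $F_0$. This weight is zero.

\emph{Step 5: surgery.}
Replace each $S^3\times D^3$ by $D^4\times S^2$, with $D^4\subseteq\CC^2$, and call the result $M'$. Its fixed set consists of $F$ and $m$ new spheres $C_a=\{0\}\times S^2$ with normal bundles $C_a\times\CC^2$. We have $M'\setminus\bigcup C_a\cong N\setminus\bigcup\Sigma_a$. This space is simply connected. Since the $\Sigma_a$ are null-homologous, its second homology is freely generated by the meridians.

The $C_a$ have codimension $4$ and are homologous to the meridians. So $M'$ is simply connected and the $C_a$ form a basis of $H_2(M')$. Their normal bundles are trivial, so $M'$ is spin and $M'\in\mathcal N$. From $\chi(M')=\chi(N)+2m$ we get $b_3(M')=b_3(N)$. The classes $\xi_a$ extend to $H^2_G(M')$, again because of the codimension. Their images form a basis of $H^2(M')$, which we identify with $e_1,\ldots,e_m$. Thus $M'=M(v',(p-1)s)$ for some $v'=(\mu',P')$, and the action is admissible.

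\emph{Step 6: the cup product form.}
For a fixed sphere $E$ with orientation class $\omega_E$, define linear forms $\lambda_E,\ell_E$ on $\FF_p^m$ by $\xi_a|_E\equiv\lambda_E(e_a)t+\ell_E(e_a)\omega_E$. Every normal bundle has equivariant Euler class $t^2$. The integration formula (see \cite[\S5.3]{AP93}) therefore states that
\[
\int_{M'}\gamma=t^{-2}\sum_E\int_E\gamma\qquad\text{for }\gamma\in H^*_G(M';\FF_p).
\]
For products of two and of three of the classes $\xi_a$ it gives
\begin{equation}\label{eq:integration}
\sum_E\big(\lambda_E(e_a)\ell_E(e_b)+\lambda_E(e_b)\ell_E(e_a)\big)=0,\qquad\mu'\equiv\sum_E\ell_E\lambda_E^2\pmod p.
\end{equation}
By construction $\lambda_{F_0}=0$, $(\lambda_{F_i},\ell_{F_i})=(\lambda_i,\ell_i)$ for $i\geq1$, and $\ell_{C_a}=\pm x_a$. A normal sphere of $C_a$ is a parallel copy of $\Sigma_a$, so \eqref{eq:triangular} gives $\lambda_{C_a}(e_b)=0$ for $b<a$. By \eqref{eq:balanced}, the first identity in \eqref{eq:integration} reduces to $\lambda_{C_a}(e_b)=\pm\lambda_{C_b}(e_a)$ for $a\neq b$. Hence $\lambda_{C_a}$ is a multiple of $x_a$, and the spheres $C_a$ contribute a diagonal form to $\mu'$.
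\end{proof}

\subsection{Proof of Theorem \ref{t:sufficient}}

\begin{proof}[Proof of Theorem \ref{t:sufficient}]
Suppose that $\mu-\sum_{i=1}^s\ell_i\lambda_i^2$ is diagonal modulo $p$. We first append $m$ tangent forms $\ell'_ax_a^2$ to the list so that \eqref{eq:balanced} holds.

If $p=2$, the sum in \eqref{eq:balanced} equals $\mu_{aab}+\mu_{abb}$, which is zero by \eqref{eq:wall}. In this case we take $\ell'_a=0$. If $p$ is odd, the new forms add $\ell'_a(e_b)+\ell'_b(e_a)$ to that sum, so they can be chosen to cancel it. They do not affect the square-free coefficients.

Proposition~\ref{p:link} now gives an admissible manifold $M'=M(v',(p-1)(s+m))$. Put $(\eta,Q)=v-v'$ if $p=2$, and $(\eta,Q)=(p+1)(v-v')$ if $p$ is odd. In both cases $(\eta,Q)\equiv v-v'$ modulo $p\Lambda_m$, the square-free coefficients of $\eta$ are divisible by $p$, and $\eta_{aab}$ is even for $a\neq b$.

By \eqref{eq:wall} we have $Q(e_a)=4n_a$ with $\eta_{aaa}\equiv n_a\equiv n_a^3\pmod6$. Therefore
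\[
(\eta,Q)=\sum_{a=1}^m\big((n_ax_a)^3,4n_ax_a\big)+\langle f\rangle
\]
for a cubic form $f$ with integer coefficients. For $a<b<c$ the coefficient of $x_ax_bx_c$ in $f$ is $\eta_{abc}$. Hence $f\equiv\sum_ax_a^2h_a\pmod p$ for some integral linear forms $h_a$.

By Example~\ref{e:blocks}, $v$ is congruent modulo $p\Lambda_m$ to the invariants of a marked connected sum of $M'$, $m$ copies of $\CP^3$ and $m$ copies of $S^2\times S^2\times S^2$. The marking is split injective because that of $M'$ is. Lemma~\ref{l:gluing} applies with $k=4m$ and $r_0=(p-1)(s+m)$.
\end{proof}

\section{Applications to random manifolds}\label{s:applications}

The following observation allows us to drop the hypothesis on $H^2$ in Theorem~\ref{t:necessary}. Compare \cite[Thm.~3(a)]{Pup07}.

\begin{lemma}\label{l:automorphisms}
Let $m\geq4$. For $\mu$ outside a proper Zariski closed set, every orientation-preserving homeomorphism of $M((\mu,P),r)$ acts trivially on $H^2$.
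\end{lemma}
\begin{proof}
By \cite{MM64}, a general cubic hypersurface of dimension at least $2$ has no non-trivial projective automorphism. So an element of $\operatorname{GL}_m(\ZZ)$ preserving a general $\mu$ is a scalar whose cube is $1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:threshold}}

\begin{proof}[Proof of Theorem \ref{t:threshold}]
(i) The assumption $\kappa\geq2$ implies $m\geq4$, and the exceptional set of Lemma~\ref{l:automorphisms} has density zero. Let $(\mu,P)\in\mathcal S_{m,r}$ lie outside this set. Some power of the given homeomorphism has prime order $p$, and Theorem~\ref{t:necessary} gives $w(\mu\bmod p)\leq2m+2+2r$. The upper bound now follows from Lemma~\ref{l:density}.

For the lower bound, apply Lemma~\ref{l:gluing} with $p=2$ and $k=0$ to the connected sum of $m$ copies of $S^2\times S^4$. It shows that $2\Lambda_m\subseteq\mathcal S_{m,r}$. The lattice $\Lambda_m$ has rank $\binom{m+2}3+m$.

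(ii) Apply Theorem~\ref{t:sufficient} with $p=2$. By Lemma~\ref{l:tangent_forms}(i) we may take $s\leq m^2/4+m$.
\end{proof}

\subsection{Proof of Theorem \ref{t:largest_prime}}

We use a theorem of Abo and Vannieuwenhoven \cite{AV18} on the secant varieties of the tangential variety of a cubic Veronese variety. For $m\geq6$ they all have the expected dimension. In particular, a general symmetric trilinear form on $\CC^m$ is a sum of $s_m$ tangent forms.

\begin{proof}[Proof of Theorem \ref{t:largest_prime}]
We have $(m+3)(N_m-1)<\nu$, so some non-zero integer polynomial $f$ vanishes on $Z_{N_m-1}$. For $m\geq19$ we also have $N_m>2m+2$. We require that $\mu$ satisfies the conclusion of Lemma~\ref{l:automorphisms}, that $f(\mu)\neq0$, and that $\mu$ is a sum of $s_m$ tangent forms over $\CC$. These conditions hold outside a proper Zariski closed set.

Suppose that $M(v,r)$ has a homeomorphism of odd prime order $p$ with $p\nmid f(\mu)$. This homeomorphism preserves the orientation. By Lemma~\ref{l:parameters}(ii) and Theorem~\ref{t:necessary},
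\[
N_m\leq w(\mu\bmod p)\leq2m+2+\frac{2r}{p-1}.
\]
The excluded primes form a finite set independent of $r$, so the upper bound follows.

By the Nullstellensatz, $\mu$ is a sum of $s_m$ tangent forms over some Galois number field $K$. For all but finitely many primes $p$ that split completely in $K$, this decomposition reduces to one over $\FF_p$. By Theorem~\ref{t:sufficient}, every such prime $p\leq1+r/(s_m+5m)$ is the order of a diffeomorphism of $M(v,r)$. By the Chebotarev theorem these primes have positive natural density. Hence the largest of them not exceeding $T$ is $(1-o(1))T$ as $T\to\infty$. This gives the lower bound.
\end{proof}

\subsection{Individual manifolds and the remaining constant}

Theorems~\ref{t:necessary} and~\ref{t:sufficient} make no genericity assumption. They show that the number of copies of $S^3\times S^3$ needed to create an action measures a rank of the cup product form.

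\begin{corollary}\label{c:individual}
Let $p\geq5$ be a prime, $m\geq1$ and $v=(\mu,P)\in\Lambda_m$. Let $\tau$ be the least number of tangent forms with sum $\mu\bmod p$. Let $r$ be the least integer such that $M(v,r)$ has a homeomorphism of order $p$ acting trivially on $H^2$. Then
\[
\frac\tau2-m-1\leq\frac r{p-1}\leq\tau+5m.
\]
\end{corollary}
\begin{proof}
The first inequality follows from Theorem~\ref{t:necessary} and Lemma~\ref{l:tangent_forms}(ii). The second follows from Theorem~\ref{t:sufficient}.
\end{proof}

The gap between $\frac16$ and $\frac12$ in Theorem~\ref{t:threshold} remains because we have no analogue of \cite{AV18} over $\FF_2$. By Theorem~\ref{t:sufficient}, a positive answer to the following question would place the threshold at $b_3=(\frac16+o(1))b_2^2$.

\begin{problem}
Consider the symmetric trilinear forms $\mu$ on $\FF_2^m$ with $\mu(x,x,y)=\mu(x,y,y)$ for all $x,y$. For fixed $\varepsilon>0$, does the proportion of them that are sums of at most $(\frac1{12}+\varepsilon)m^2$ tangent forms tend to $1$ as $m\to\infty$?
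\end{problem}

\end{document}
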